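# Strong laws for nearest neighbor regression: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

We determine all choices of $k$ for which the $k$-nearest neighbor regression estimator converges almost surely at almost every point, for every distribution with a prescribed moment of the response. The criterion is the growth of one counting function. It applies to arbitrary sequences $k_n$ and to ranges from which $k$ is selected by the data, and it requires no condition on the design or on the regression function.

## 1. Introduction

Let $(X,Y),(X_1,Y_1),(X_2,Y_2),\dots$ be i.i.d. in $\mathbb R^d\times\mathbb R$, with $\mathbb E|Y|<\infty$. Write $\mu$ for the law of $X$ and $m(x)=\mathbb E(Y\mid X=x)$. Order the first $n$ observations by their Euclidean distance to $x$, breaking ties by index, and denote the induced order statistics of the responses by $Y_{[1,n]},\dots,Y_{[n,n]}$. The $k$-nearest neighbor estimator is

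$$m_{n,k}(x)=\frac1k\sum_{i=1}^kY_{[i,n]}.$$

The strong law of large numbers for conditional expectations is the statement

$$m_{n,k_n}(x)\to m(x)\quad\text{a.s., for }\mu\text{-almost every }x.\tag{1}$$

We ask which sequences $k_n$ guarantee (1) when nothing but a moment of $Y$ is assumed.

Convergence in the mean was settled by Stone (1977), and integrated strong consistency was studied by Devroye *et al.* (1994). Less is known about (1). For bounded $Y$, Devroye (1981) proved it when $k_n/n\to0$ and $k_n/\log n\to\infty$. Devroye (1982) showed that $\log\log n$ is the right threshold for sequences satisfying regularity conditions.

For unbounded $Y$, sufficient conditions for nearest neighbor and related local averages were given by Cheng (1984), Mukerjee (1989) and Kozek *et al.* (1998), among others. Algoet and Györfi (1999) obtained (1) under a first moment for modified estimators, and the unmodified case was left open in Györfi *et al.* (2002), Chapter 25. The closest result to ours is that of Walk (2008), who proved (1) for all integrable $Y$ when $k_n$ grows like a power of $n$. To our knowledge, no necessary and sufficient condition was available for unbounded responses, nor for arbitrary sequences in the bounded case.

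We give such conditions. For nondecreasing $k_n=o(n)$, a first moment suffices exactly when $k_{Cn}\ge2k_n$ eventually, for some integer $C$. A moment of order $p>1$ suffices exactly when $k_n$ is at least of order $(\log n)^{1/(p-1)}$. In particular, finite variance and $k_n=\lceil\log n\rceil$ are enough.

Counting functions appear in the classical strong laws of Jamison *et al.* (1965) and Smythe (1974), and our series are of the type studied by Baum and Katz (1965). We combine these ideas with Stone's (1977) cone argument. Section 2 contains the results and proofs, Section 3 gives examples, and Section 4 treats data-driven and weighted estimators.

## 2. Estimators and main results

For each $n$, let $\mathcal K_n$ be a nonempty subset of $\{1,\dots,n\}$. We call $\mathcal K=(\mathcal K_n)$ *consistent for* $(X,Y)$ if

$$\max_{k\in\mathcal K_n}|m_{n,k}(x)-m(x)|\to0\quad\text{a.s., for }\mu\text{-almost every }x.\tag{2}$$

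The choice $\mathcal K_n=\{k_n\}$ gives (1). We need the usual locality condition

$$\max\mathcal K_n=o(n).\tag{3}$$

For $j\ge0$, call $\{n:2^j\le n<2^{j+1}\}$ *block* $j$. With $\max\emptyset=0$, put

$$\kappa_j(y)=\max\{k\le y:\ k\in\mathcal K_n\text{ for some }n\text{ in block }j\},\qquad\Psi(y)=\sum_{j\ge0}\kappa_j(y).$$

Roughly, $\Psi(y)$ counts the observations that ever receive weight at least $1/y$ at a given point. Growth conditions on $\Psi$ refer to $y\to\infty$ and include its finiteness.

A *moment function* is a nondecreasing $\varphi:[0,\infty)\to[0,\infty)$ such that, for some positive integer $q$,

$$\varphi(y)\ge y,\qquad\varphi(2y)\le2^q\varphi(y),\qquad y\ge1.\tag{4}$$

**Theorem 1.** *Fix $d\ge1$.*

(i) *Let $\varphi$ be a moment function. Then $\mathcal K$ is consistent for all $(X,Y)$ with $\mathbb E\varphi(|Y|)<\infty$ if and only if (3) holds and $\Psi(y)=O(\varphi(y))$.*

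(ii) *Let $0<a\le1$. Then $\mathcal K$ is consistent for all $(X,Y)$ with $\mathbb Ee^{|Y|^a}<\infty$ if and only if (3) holds and $\log\Psi(y)=o(y^a)$.*

(iii) *$\mathcal K$ is consistent for all $(X,Y)$ with bounded $Y$ if and only if (3) holds and $\log\Psi(y)=o(y)$.*

For regular $\Psi$, the criterion is sharp for each individual response distribution. By the *independent model* we mean that $X$ is uniform on a line segment and independent of $Y$.

**Theorem 2.** *Assume (3), and let $\Psi$ be finite with $\Psi(2y)=O(\Psi(y))$. For a law $\nu$ on $\mathbb R$ with finite mean, the following are equivalent:*

(a) *$\mathcal K$ is consistent for every $(X,Y)$ with $Y\sim\nu$;*

(b) *$\mathcal K$ is consistent in the independent model with $Y\sim\nu$;*

(c) $\int\Psi(|y|)\,\nu(\mathrm dy)<\infty$.

**Corollary 1.** *Let $k_n=o(n)$ be nondecreasing. Then (1) holds for all distributions in one of the following classes if and only if the corresponding condition is met.*

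| Class | Condition |
|---|---|
| $\mathbb E\lvert Y\rvert<\infty$ | $k_{Cn}\ge2k_n$ for some integer $C$ and all large $n$ |
| $\mathbb E\lvert Y\rvert^p<\infty$, $p>1$ | $\liminf k_n/(\log n)^{1/(p-1)}>0$ |
| $\mathbb E\exp(\lvert Y\rvert^a)<\infty$, $0<a\le1$ | $k_n/(\log\log n)^{1/a}\to\infty$ |
| $Y$ bounded | $k_n/\log\log n\to\infty$ |

*The last three conditions are also sufficient without monotonicity.*

We prepare the proofs with some notation and three lemmas. A *cell* is a pair $(j,K)$, with $K=2^l$ and $l\ge0$, such that $\mathcal K_n$ meets $[K,2K)$ for some $n$ in block $j$. We call $l$ its *level*. Let $N_l$ be the number of cells of level $l$, and set $\Psi_0(y)=\sum_{2^l\le y}2^lN_l$. Summing a geometric series within each block gives

$$\Psi(y)\le2\Psi_0(y),\qquad\Psi_0(y)\le2\Psi(2y).\tag{5}$$

For $0<p<1$, define

$$r_p(x)=\inf\{r\ge0:\mathbb P(\|X-x\|\le r)\ge p\}.$$

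This is a Lipschitz function of $x$. Let $B_p^\circ(x)$ and $\overline B_p(x)$ be the open and closed balls with center $x$ and radius $r_p(x)$. Then $\mu(B^\circ_p(x))\le p\le\mu(\overline B_p(x))$.

The first lemma is a version of Stone's lemma that allows ties.

**Lemma 1.** *There is a constant $c_d$ such that, for all measurable $g\ge0$,*

$$\int\frac{\mathbb E[g(Y);X\in B^\circ_p(x)]}{p}\,\mu(\mathrm dx)\le c_d\,\mathbb Eg(Y),\qquad\int\frac{\mathbb E[g(Y);X\in\overline B_p(x)]}{\mu(\overline B_p(x))}\,\mu(\mathrm dx)\le c_d\,\mathbb Eg(Y).$$

**Proof.** Cover $\mathbb R^d\setminus\{0\}$ by $\gamma_d$ Borel cones, not containing $0$, in each of which all angles are less than $\pi/3$. Fix $z$ and one cone. Let $A$ be the set of $x$ such that $x-z$ lies in this cone and $z\in\overline B_p(x)$.

If $x,x'\in A$ and $\|x'-z\|\le\|x-z\|$, then

$$\|x'-x\|<\|x-z\|\le r_p(x).$$

Hence the set of such $x'$ lies in $B_p^\circ(x)$ and has measure at most $p$. Letting $\|x-z\|$ increase to its supremum over $A$ gives $\mu(A)\le p$. Consequently

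$$\mu\{x\ne z:z\in\overline B_p(x)\}\le\gamma_dp.$$

For the remaining point $x=z$, we have $\mu\{z\}\le\mu(\overline B_p(z))$, and $\mu\{z\}\le p$ if $z\in B_p^\circ(z)$. Tonelli's theorem gives both bounds with $c_d=\gamma_d+1$. $\square$

In what follows, balls are centered at $x$ and may be open or closed, and $\varepsilon_1,\varepsilon_2,\dots$ are i.i.d. symmetric signs, independent of the data.

**Lemma 2.** *Let $B$ be a ball, let $W=w(Y)\mathbb 1_{\{X\in B\}}$ with $w$ bounded, and let $W_i$ be the corresponding function of $(X_i,Y_i)$. Put*

$$Z=\max_{n\le N}\ \sup_{B'\subset B}\Big|\sum_{i\le n}\big(W_i\mathbb 1_{\{X_i\in B'\}}-\mathbb E[W;X\in B']\big)\Big|,$$

*where $B'$ ranges over balls. If $G\ge0$ is convex and nondecreasing and $G(t)>0$, then*

$$\mathbb P(Z>t)\le\frac{2}{G(t)}\,\mathbb EG\Big(2\Big|\sum_{i\le N}\varepsilon_iW_i\Big|\Big).$$

**Proof.** By monotone limits it suffices to consider intersections of $B$ with closed balls of rational radius, so the supremum is measurable. Denote it by $Z_n$. Then $G(Z_n)$ is a submartingale, and Doob's inequality gives $\mathbb P(Z>t)\le\mathbb EG(Z_N)/G(t)$. By symmetrization,

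$$\mathbb EG(Z_N)\le\mathbb EG\Big(2\sup_{B'}\Big|\sum_{i\le N}\varepsilon_iW_i\mathbb 1_{\{X_i\in B'\}}\Big|\Big).$$

Given the data, the last sums are partial sums of independent symmetric variables, arranged by distance to $x$. Lévy's inequality completes the proof. $\square$

The third lemma supplies the necessary conditions.

**Lemma 3.** (a) *If $\mathcal K$ is consistent for all bounded $Y$, then (3) holds and $\log\Psi(y)=o(y)$.*

(b) *If $\log\Psi(y)=o(y)$ and $\mathcal K$ is consistent in the independent model with a given integrable $Y$, then $\mathbb E\Psi(c|Y|)<\infty$ for every $c>0$.*

**Proof.** (a) Suppose that $\max\mathcal K_n\ge cn$ infinitely often, where $c>0$. Let $X$ equal $0$ with probability $c/2$ and a fixed unit vector otherwise, and let $Y=\|X\|$. Then $m(0)=0$, whereas the upper limit of $\max_{k\in\mathcal K_n}m_{n,k}(0)$ is at least $1/2$ a.s. This proves (3).

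Now take the independent model with $Y$ a symmetric sign, and fix an $x$ at which (2) holds. Ties have probability zero. Since $\mathbb Em_{n,k}(x)^2=1/k$, bounded convergence gives $\min\mathcal K_n\to\infty$. Thus every $N_l$ is finite.

Suppose that $\log\Psi(y)$ is not $o(y)$. By (5), there is a $b>0$ such that $N_l\ge e^{bK}$ for infinitely many $K=2^l$. For such a level, choose pairs $(n_u,k_u)$, $1\le u\le M$, with

$$k_u\in\mathcal K_{n_u}\cap[K,2K),\qquad n_{u+1}\ge4n_u,\qquad M\ge N_l/3.$$

Set $n_0=0$. Call $u$ *fresh* if at least half of the $k_u$ nearest neighbors at time $n_u$ have index greater than $n_{u-1}$. The indices of these neighbors form a uniformly distributed subset of $\{1,\dots,n_u\}$. By Markov's inequality, $u$ is fresh with probability at least $1/2$. It follows that, with probability at least $1/3$, at least $M/4$ values of $u$ are fresh.

By Cramér's theorem, we can choose $\eta>0$ such that

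$$\mathbb P(\varepsilon_1+\dots+\varepsilon_s\ge2\eta s)\ge e^{-bs/4}\quad\text{for all large }s.$$

Condition on all the $X_i$ and on $Y_1,\dots,Y_{n_{u-1}}$. If $u$ is fresh, the number $s$ of new responses in $m_{n_u,k_u}(x)$ satisfies $k_u/2\le s<2K$. By symmetry, $|m_{n_u,k_u}(x)|\ge\eta$ has conditional probability at least $e^{-bK/2}$ when $K$ is large. Successive conditioning yields

$$\mathbb P\Big(\max_{u\le M}|m_{n_u,k_u}(x)|<\eta\Big)\le\frac23+\exp\Big(-\frac M4e^{-bK/2}\Big)\longrightarrow\frac23$$

along these levels. As $n_u\ge K\to\infty$, this contradicts (2).

(b) Again fix an $x$ at which (2) holds. Let $(Y_i')$ be an independent copy of $(Y_i)$, independent of the design, and put $V_i=Y_i-Y_i'$. The estimators computed from $(X_i,V_i)$ tend to zero a.s., uniformly over $\mathcal K_n$. Let $U_i=H(\|X_i-x\|)$, where $H$ is the continuous distribution function of $\|X-x\|$. The $U_i$ are uniform and have the same order as the distances.

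For a pair $(j,k)$ such that $k\in\mathcal K_n$ for some $n$ in block $j$, Chernoff's bound gives

$$\mathbb P\big(\#\{i<2^{j+1}:U_i\le k2^{-j-2}\}>k\big)\le e^{-k/6}.$$

The sum over all these pairs is at most $\sum_lN_l2^le^{-2^l/6}<\infty$. Hence, almost surely, for all large $j$, every $t\le2^j$ with $U_t\le k2^{-j-2}$ is among the $k$ nearest neighbors at time $n$.

For $j\ge1$ and $2^{j-1}<t\le2^j$, consider the independent events

$$A_t=\{U_t\le\kappa_j(c|V_t|)2^{-j-2}\}.$$

Their probabilities add up to $\frac18\sum_{j\ge1}\mathbb E\kappa_j(c|V_1|)$. If $\mathbb E\Psi(c|V_1|)=\infty$, infinitely many of them occur. Then, for infinitely many pairs $(n,k)$ with $k\in\mathcal K_n$, one of the $k$ nearest neighbors has $|V_t|\ge k/c$.

These pairs are determined by the $X_i$ and the $|V_i|$. Given these variables, the signs of the $V_i$ are independent and symmetric. So each of the corresponding estimators has modulus at least $1/c$ with conditional probability at least $1/2$. This contradicts their convergence to zero.

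Thus $\mathbb E\Psi(c|V_1|)<\infty$ for all $c$. Choose $y_0$ with $\mathbb P(|Y|\le y_0)>0$. On $\{|Y_1'|\le y_0,\ |Y_1|\ge2y_0\}$ we have $|V_1|\ge|Y_1|/2$. Since $\Psi$ is finite and nondecreasing, the assertion follows. $\square$

**Proof of Theorem 1.** *Necessity.* Part (iii) is Lemma 3(a). That lemma also applies in (i) and (ii), since both classes contain all bounded responses.

Let $\phi=\varphi$ in (i) and $\phi(y)=e^{y^a}$ in (ii). We claim that $\Psi(cy)=O(\phi(y))$ for each $c>0$. Otherwise there are $1\le y_1<y_2<\cdots$ with $\Psi(cy_u)\ge2^u\phi(y_u)$. Let $Y=y_u$ with probability $2^{-u}/\phi(y_u)$, and $Y=0$ otherwise. Then $\mathbb E\phi(Y)<\infty$ and $\mathbb E\Psi(cY)=\infty$, contrary to Lemma 3(b).

Taking $c=1$ proves necessity in (i). In (ii) we obtain $\limsup y^{-a}\log\Psi(y)\le c^{-a}$ for every $c$, as required.

*Sufficiency.* It is enough to treat (i) and (ii), because (iii) follows from (ii) with $a=1$. Since $\Psi$ is finite, $K\to\infty$ along any enumeration of the cells. By (3), also

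$$p:=4K2^{-j}\to0.$$

We discard finitely many cells whenever convenient. In particular, we assume $p<1$.

*Step 1: choice of $x$.* We use the differentiation theorem for finite Borel measures (Mattila (1995), Corollary 2.14). It states that, if $g(Y)$ is integrable, then for $\mu$-almost every $x$,

$$\mathbb E(g(Y)\mid X\in B')\to\mathbb E(g(Y)\mid X=x)\tag{6}$$

as the radius of the closed ball $B'$ tends to zero. By monotone limits, the same holds for open balls.

Fix $x$ in the support of $\mu$ such that (6) holds for $g(y)=y$, for $g(y)=|y|\mathbb 1_{\{|y|>t\}}$ with $t=0,1,\dots$, and, in case (ii), for $g(y)=e^{|y|^a}$. We also require that $\mathbb E(|Y|\mathbb 1_{\{|Y|>t\}}\mid X=x)\to0$ as $t\to\infty$. Almost every $x$ qualifies, and $r_p(x)\to0$ along the cells. Constants below may depend on $x$ and on a fixed $\eta>0$, but not on the cell.

*Step 2: removing the ranks.* For a ball $B$, write

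$$S(n,B)=\sum_{i\le n}(Y_i-m(x))\mathbb 1_{\{X_i\in B\}},\qquad\Delta(N,B)=\max_{n\le N}\sup_{B'\subset B}|S(n,B')|.$$

To each cell we attach two pairs $(N,B)$:

$$B^\circ=B_p^\circ(x),\quad N^\circ=2^{j+1};\qquad\overline B=\overline B_p(x),\quad\overline N=\lceil4K/\mu(\overline B)\rceil.$$

Note that $\overline N\le2^j$. Moreover,

$$N^\circ=8K/p,\qquad\overline N\le8K/\mu(\overline B),\qquad\text{so that }N\mu(B)\le8K\text{ for both pairs}.\tag{7}$$

Let $E$ be the event that at least $2K$ of $X_1,\dots,X_{\overline N}$ lie in $\overline B$. Chernoff's bound gives $\mathbb P(E^c)\le e^{-K/2}$. These probabilities are summable over the cells, by (5) and the assumption on $\Psi$.

Assume that $E$ occurs, and take $n$ in block $j$ and $k<2K$. Let $t$ be the index of the $k$th neighbor at time $n$, and let $\rho=\|X_t-x\|$. Then $\rho\le r_p(x)$. If $O$ and $F$ denote the open and closed balls of radius $\rho$, the tie-breaking rule gives

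$$\sum_{i\le k}(Y_{[i,n]}-m(x))=S(n,O)+S(t,F)-S(t,O).$$

Always $O\subset B^\circ$. If $\rho<r_p(x)$, then also $F\subset B^\circ$. If $\rho=r_p(x)$, then $F=\overline B$ and $t\le\overline N$, since otherwise at least $2K$ observations would precede the $t$th. Therefore, on $E$,

$$\max_{n\text{ in block }j}\ \max_{k<2K}\Big|\sum_{i\le k}(Y_{[i,n]}-m(x))\Big|\le3\Delta(N^\circ,B^\circ)+\Delta(\overline N,\overline B).\tag{8}$$

By the Borel–Cantelli lemma, it remains to prove that, for both pairs and every $\eta>0$,

$$\sum_{\text{cells}}\mathbb P(\Delta(N,B)>2\eta K)<\infty.\tag{9}$$

We may ignore cells with $\mu(B)=0$.

*Step 3: truncation.* Put $\widetilde Y=Y\mathbb 1_{\{|Y|\le K\}}$ and $W=(\widetilde Y-m(x))\mathbb 1_{\{X\in B\}}$. By Step 1,

$$\sup_{B'\subset B,\ \mu(B')>0}\big|\mathbb E(\widetilde Y\mid X\in B')-m(x)\big|\to0$$

along the cells. In view of (7), the centering terms in Lemma 2 are uniformly $o(K)$. Hence, with $Z$ as in that lemma and for all but finitely many cells,

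$$\mathbb P(\Delta(N,B)>2\eta K)\le N\,\mathbb P(|Y|>K,X\in B)+\mathbb P(Z>\eta K).\tag{10}$$

*Step 4: case (i).* Apply Lemma 2 with $G(z)=z^{2q}$. Rosenthal's (1970) inequality, in the form

$$\mathbb E\Big|\sum_{i\le N}\varepsilon_iW_i\Big|^{2q}\le C_q\big\{(N\mathbb EW^2)^q+N\mathbb EW^{2q}\big\},$$

together with (7), gives

$$\mathbb P(Z>\eta K)\le C\Big\{K^{-q}+K^{-2q}\big(N\mathbb E[\widetilde Y^2;X\in B]\big)^q+K^{-2q}N\mathbb E[\widetilde Y^{2q};X\in B]\Big\}.$$

By (6) and (7), $N\mathbb E[|Y|;X\in B]\le CK$. Hölder's inequality therefore yields

$$\big(N\mathbb E[\widetilde Y^2;X\in B]\big)^q\le CK^{q-1}N\mathbb E[|\widetilde Y|^{q+1};X\in B].$$

Define $g_K(y)=\min(|y|/K,1)^{q+1}$. Since $|\widetilde Y|\le K$, (10) becomes

$$\mathbb P(\Delta(N,B)>2\eta K)\le CK^{-q}+CN\,\mathbb E[g_K(Y);X\in B].\tag{11}$$

The last expectation is linear in the distribution of $(X,Y)$, so we can integrate it over $x$. By (4), (5) and $\Psi=O(\varphi)$, we have for $y\ge1$

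$$\sum_{\text{cells}}Kg_K(y)\le\Psi_0(y)+\sum_{u\ge0}2^{-u(q+1)}\Psi_0(2^{u+1}y)\le C'\varphi(y),\tag{12}$$

where $C'$ does not depend on $x$. At $y=1$ this says that $\sum_{\text{cells}}K^{-q}<\infty$. Furthermore, (7), Lemma 1 and (12) give

$$\int\sum_{\text{cells}}N\,\mathbb E[g_K(Y);X\in B]\,\mu(\mathrm dx)\le8c_d\sum_{\text{cells}}K\,\mathbb Eg_K(Y)\le8c_dC'\,\mathbb E\varphi(1\vee|Y|)<\infty.$$

The integrand is thus finite for almost every $x$. At such $x$, (11) implies (9).

*Step 5: case (ii).* By (6) and (7), $N\mathbb E[e^{|Y|^a};X\in B]\le CK$. The first term on the right of (10) is therefore at most $CKe^{-K^a}$.

For the second term, let $s=bK^{a-1}$ with $0<b\le1/4$. Then $2s|\widetilde Y|\le|Y|^a/2$, so

$$N\,\mathbb E\big[W^2e^{2s|W|}\big]\le CK,$$

with $C$ independent of $b$. Apply Lemma 2 with $G(z)=e^{sz}$, using $e^{|u|}\le2\cosh u$ and $\cosh u\le1+u^2e^{|u|}/2$. This gives

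$$\mathbb P(Z>\eta K)\le4\exp\big(-b\eta K^a+2Cb^2K^{2a-1}\big)\le4\exp(-b\eta K^a/2),$$

provided $b$ is small enough. There are $e^{o(K^a)}$ cells with a given value of $K$, so (9) follows. $\square$

**Proof of Theorem 2.** Clearly (a) implies (b). The function $\Psi$ grows at most polynomially, so (b) implies (c) by Lemma 3(b). Finally, $\varphi(y)=y+\Psi(y)$ is a moment function, and (c) implies (a) by Theorem 1(i). $\square$

**Proof of Corollary 1.** By (5), $\Psi(y)=O(y^p)$ is equivalent to $N_l=O(2^{l(p-1)})$, for every $p\ge1$.

Let $p=1$. If $k_{Cn}\ge2k_n$ eventually, then for large $l$ the indices with $k_n\in[2^l,2^{l+1})$ lie in an interval of the form $[n,Cn)$. Hence $N_l$ is bounded. Conversely, suppose that $N_l\le M$ for all $l$. The indices from $n$ to $2^{2M+1}n$ meet $2M+2$ blocks, and therefore at least three levels. Thus $C=2^{2M+1}$ works.

For the other cases, let $J(y)$ be the number of blocks containing an $n$ with $k_n\le y$. Then

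$$J(y)\le\Psi(y)\le yJ(y),\qquad J(y)\le\sum_{2^l\le y}N_l.$$

So, for $p>1$, $\Psi(y)=O(y^p)$ is equivalent to $J(y)=O(y^{p-1})$. Likewise, $\log\Psi(y)=o(y^a)$ is equivalent to $\log J(y)=o(y^a)$. The stated lower bounds on $k_n$ imply these bounds on $J$ for any sequence. For nondecreasing sequences the converse follows from $J(k_n)\ge\log_2n$. $\square$

## 3. Examples

Finitely many values of $n$ do not affect the criteria, so we specify $k_n$ only for large $n$.

**Example 1.** $k_n=\lceil(\log n)^a\rceil$, $a>0$.

Here $N_l\asymp2^{l/a}$ and $\Psi(y)\asymp y^{1+1/a}$. By Theorem 2, (1) holds for every distribution with $\mathbb E|Y|^{1+1/a}<\infty$. In the independent model it fails for every integrable $Y$ without this moment.

**Example 2.** $k_n=\lceil\exp((\log n)^b)\rceil$, $0<b<1$.

Now $N_l\asymp l^{1/b-1}$, and the exact condition is $\mathbb E|Y|(\log^+|Y|)^{1/b-1}<\infty$. For $k_n=\lceil n^\beta\rceil$ with $0<\beta<1$, and for $k_n=\lceil n/\log n\rceil$, the numbers $N_l$ are bounded and a first moment suffices. The power case is covered by Walk (2008).

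**Example 3.** *Polynomial growth is not sufficient under a first moment.*

Put $a_u=2^{2^u}$, and let $k_n=a_{u-1}$ for $a_u\le n<a_{u+1}$. This sequence is nondecreasing and satisfies $n^{1/4}\le k_n\le n^{1/2}$. However, the level of $a_{u-1}$ contains $2^u$ cells. Hence (1) fails for some integrable $Y$.

**Example 4.** *No minimal growth rate is necessary.*

Let $k_n=\lceil\sqrt n\rceil$, except that $k_{n_u}=2^u$ along an increasing sequence $n_u\ge4^u$. The exceptions add at most one cell to each level, so (1) holds for every integrable $Y$. Since $n_u$ can be arbitrarily sparse, $k_{n_u}$ can grow arbitrarily slowly in terms of $n_u$. In particular, the condition $k_n/\log\log n\to\infty$ is not necessary for general sequences.

## 4. Application to data-driven and weighted estimators

Property (2) holds exactly when (1) holds for every selection $\widehat k_n\in\mathcal K_n$, however it depends on $x$ and on the data. Theorem 1 therefore covers cross-validation and local selection rules, whatever criterion they use.

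If $\mathcal K_n$ consists of all integers in $[n^\alpha,n^\beta]$, where $0<\alpha<\beta<1$, then $N_l\asymp l$ and $\Psi(y)\asymp y\log y$. Every selection from this range is consistent when

$$\mathbb E|Y|\log^+|Y|<\infty.$$

By Theorem 2 this condition cannot be weakened, although a first moment suffices for each fixed power of $n$. If $\mathcal K_n$ consists of all integers in $[\log n,b_n]$, where $\l n\le b_n$ is not required and $\lceil\log n\rceil\le b_n=o(n)$, then $\Psi(y)\asymp y^2$. Finite variance is then the exact condition.

The proof also applies to weighted estimators

$$\widetilde m_n(x)=\sum_{i=1}^{k}v_{n,i}Y_{[i,n]},\qquad c/k\ge v_{n,1}\ge\dots\ge v_{n,k}\ge0,\qquad\sum_{i=1}^kv_{n,i}=1,$$

where $k\in\mathcal K_n$ and $c$ is a fixed constant. Summation by parts gives

$$|\widetilde m_n(x)-m(x)|\le\frac ck\max_{k'\le k}\Big|\sum_{i\le k'}(Y_{[i,n]}-m(x))\Big|,$$

and (8) controls all these partial sums. Under the conditions of Theorem 1, therefore, $\widetilde m_n(x)\to m(x)$ a.s. for $\mu$-almost every $x$, uniformly over all such weights.
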